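\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\mbC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cM}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\aj}{\mathrm{aj}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}
\def\d{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
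\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Counting meromorphic differentials on a general curve]{Counting meromorphic differentials\\ on a general pointed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count meromorphic differentials on a general curve of any genus that have prescribed orders of zeros and poles, vanishing residues at any subset of the poles, and any subset of the zeros and poles placed at given general points. In all cases where this number can be finite and nonzero, we express it as a single residue built from the Lax function of the dispersionless KP hierarchy. The two counts of Buryak and Rossi on $\CP^1$ are the case of genus $0$ with three given points. We also determine how the differentials are distributed among the roots of the canonical bundle.
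\end{abstract}


\maketitle

\section{Introduction}

Prescribe the orders of the zeros and poles of a meromorphic differential on a curve of genus~$g$, and require the residues at some of the poles to vanish. Now choose a general curve, place some of the zeros and poles at general points, and let the others move. If the number of moving points equals the number of independent conditions, there are finitely many solutions. Their number is the degree of a forgetful map from a space of differentials with residue conditions to a moduli space of pointed curves.

\medskip

For $\CP^1$ with three fixed points, this is the problem studied by Buryak and Rossi~\cite{BR23}. They show that the number of residueless differentials with two zeros, a Hurwitz number also computed in~\cite{CMSZ20}, is up to simple factors a coefficient of the dispersionless Kadomtsev--Petviashvili (KP) hierarchy and a weight multiplicity for $\SL_2(\mbC)$. They also reprove the formula of~\cite{CC19,GT22} for differentials with one zero and two poles of unconstrained residue. Later work in genus $0$ treats prescribed residues for one zero~\cite{CP23}, the curves obtained by prescribing residues for two zeros~\cite{CGPT24}, and real differentials~\cite{BT26}.

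\medskip

Some further cases of our problem are known. Without poles, the answer is de Jonqui\`eres' formula for the canonical series~\cite[Chapter~VIII]{ACGH85}. Residueless differentials on $\CP^1$ with fixed zeros and moving double poles are the derivatives of the rational functions counted in~\cite{Gol91,Sche02}, and their poles solve the Bethe equations studied in~\cite{SV03}. Residueless differentials in genus $1$ with a single zero were counted by Lee and Tahar~\cite[Theorem~1.4]{LT23}. In higher genus, the dimension of the image of the residueless locus in $\cM_g$ was found in~\cite{CG20}, and some divisor classes coming from such loci were computed in~\cite{Mul19}.

\medskip

We solve the problem for every genus, all orders, and every choice of the residueless poles and of the fixed points (Theorem~\ref{theorem:main}). As on $\CP^1$, there are two families. In the first all residues vanish, and in the second at least two poles have unconstrained residue. Both are governed by one polynomial $\Phi(\tau)$, which is a product of one factor for each zero and each unconstrained pole. The second family is counted by a residue involving $\Phi$, and the first by a residue of its primitive. When all orders have a common divisor, we refine the count by the associated root of the canonical bundle (Theorem~\ref{theorem:roots}). This gives the count by spin parity and, in genus $1$, by rotation number.

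\medskip

Residue conditions are treated as divisors in~\cite{Sau19,CP23}, and we follow this idea in a simple form: the residue at a pole of order $c$, divided by the leading coefficient, is a section of the $(c-1)$-st power of the cotangent line. For a general pointed curve, these sections have finitely many common zeros even on the compactified configuration space. The zeros on the boundary are described by exactly the two families of~\cite{BR23}, whose formulas we use as input. This leads to the relations of Lemma~\ref{lemma:relations}, which we solve in closed form.

\medskip

\section{Main definitions}\label{section:definitions}

Let $g\ge 0$. A \emph{profile} consists of four possibly empty tuples
$$
A=(a_i)\in\mbZ^k,\qquad B=(b_l)\in\mbZ^m,\qquad C=(c_j)\in\mbZ_{\ge 2}^n,\qquad D=(d_j)\in\mbZ_{\ge 2}^r
$$
with $\sum a_i+\sum b_l-\sum c_j-\sum d_j=2g-2$. On a smooth projective complex curve $X$ of genus $g$, consider configurations of $k+m+n+r$ distinct labeled points for which some meromorphic differential has orders $a_i,b_l,-c_j,-d_j$ at these points, no other zeros or poles, and zero residue at each of the last $n+r$ points. The points of $A$ and $B$ are called \emph{unconstrained}, and those of $C$ and $D$ \emph{residueless}. The points of $A$ and $D$ are called \emph{fixed}, and those of $B$ and $C$ \emph{free}. We denote by
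$$
N_g(A,B,C,D)
$$
the number of such configurations when $X$ is general and the fixed points are given general points of $X$. Finitely many configurations always avoid a general point, so adding an entry $0$ to $A$ does not change this number. We can therefore assume that $k\ge 3$ whenever it is convenient.

\medskip

As $X$ varies, the configurations form a substack $\cH_g(A,B;-C,-D)\subset\cM_{g,k+m+n+r}$. Its scheme structure is that of the preimage of the canonical bundle under the Abel--Jacobi map, cut by the residue equations. It is smooth, and it is empty or of pure dimension
\begin{equation}\label{eq:dimension}
\dim\cH_g(A,B;-C,-D)=
\begin{cases}
2g-3+k+m,&\text{if $A$ or $B$ has a negative entry},\\
2g-2+k+m,&\text{otherwise}.
\end{cases}
\end{equation}
Indeed, without residue conditions this is~\cite[Proposition~1.2]{Schm18}, and the residues at all poles but one are part of a system of period coordinates~\cite[Corollary~2.3]{BCGGM19}.

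\medskip

The number $N_g(A,B,C,D)$ is the cardinality of a general fiber of the forgetful map from this space to $\cM_{g,k+r}$. If exactly one entry of $A,B$ is negative, the residue at that pole vanishes automatically, so either the pole is simple and the count is zero, or the pole can be moved to $C$ or $D$. Leaving this case aside, \eqref{eq:dimension} shows that the count can be finite and nonzero only for the following profiles, which we name as in~\cite{BR23}:
\begin{enumerate}
\item \emph{first type}: all entries of $A,B$ are nonnegative, and $m=g-1+r$;

\smallskip

\item \emph{second type}: at least two entries of $A,B$ are negative, and $m=g+r$.
\end{enumerate}
For these profiles the general fiber is finite, and it is reduced by generic smoothness.

\medskip

Fix $g$, and introduce variables $t_c,s_c$, $c\ge 2$. We write $t_C:=\prod t_{c_j}$ and $s_D:=\prod s_{d_j}$. Given $A$ and $B$, put $r:=m+1-g$ if they have no negative entries, and $r:=m-g$ otherwise. Our goal is to compute the polynomials
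$$
\cN(A|B):=\sum_{n\ge 0}\ \sum_{C\in\mbZ_{\ge2}^n,\,D\in\mbZ_{\ge 2}^r}N_g(A,B,C,D)\frac{t_C}{n!}\frac{s_D}{r!},
$$
where the sum runs over profiles, and is zero if $r<0$.

\medskip

We will use the two formulas of~\cite{BR23}. For $a,b\ge 0$, let $P^{a,b}:=\sum_{n\ge 1}\sum_C|\cH_0(a,b;-C)|\frac{t_C}{n!}$. Then \cite[Theorem~3.2]{BR23}, written for generating series, says that
\begin{equation}\label{eq:BR1}
\sum_{a,b\ge 0}P^{a,b}x^{a+1}y^{b+1}=-\log\left(1+\sum_{c\ge 2}t_c\frac{x^{c-1}-y^{c-1}}{x^{-1}-y^{-1}}\right),
\end{equation}
and \cite[Theorem~4.1]{BR23} says that
\begin{equation}\label{eq:BR2}
|\cH_0(a,-b,-c;-C)|=n!\prod_{j=1}^n(c_j-1),\qquad a\ge 0,\quad b,c\ge 1,\quad a-b-c-\sum c_j=-2.
\end{equation}

\medskip

\begin{example}\label{example:genus0}
Take $g=0$, $A=(1,2,-1,-1)$, $C=(3)$ and $B=D=\emptyset$, with fixed points $z_1,z_2,0,\infty$. The differential
$$
\frac{(z-z_1)(z-z_2)^2}{z(z-y)^3}dz
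$$
has residue $1-z_1z_2^2/y^3$ at $y$. The count is therefore $3$.
\end{example}

\begin{example}\label{example:genus1}
Take $g=1$, $A=(1,1,1,1)$, $C=(2,2)$ and $B=D=\emptyset$. Abel's theorem leaves four possibilities for the sum of the two poles. For each of them, write $X$ as $y^2=f(x)$, $\deg f=3$, so that the poles lie over one value $x_0$. The differential is
$$
\frac{G(x)+\gamma y}{(x-x_0)^2}\frac{dx}{y},\qquad\deg G=2,
$$
with the numerator determined by the zeros. Its residues vanish when $x_0$ is a root of the quartic $2G'f-Gf'$. This gives $16$ differentials, and $32$ configurations with labeled poles.
\end{example}

\medskip

\section{Differentials of the first and second type}

\subsection{The dispersionless KP hierarchy}

Let $\lambda=\lambda(p)$ be the series inverse to
$$
p(\lambda):=\lambda+\sum_{c\ge 2}t_c\lambda^{1-c}.
$$
We work with Laurent series in $p^{-1}$, or equivalently in $\lambda^{-1}$, with coefficients in $\mbQ[t_*,s_*]$. For such a series $f$, we write $f':=\d_pf$, and denote by $f_+$ its polynomial part in $p$ and by $\res f$ its coefficient of $p^{-1}$. Derivatives in $t_c$ are taken at fixed $p$. For $a\in\mbZ$, put
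$$
e_a:=\lambda^a\lambda'=\frac{\lambda^a}{1-\sum_{c\ge 2}(c-1)t_c\lambda^{-c}},\qquad
w_a:=\begin{cases}(e_a)_+,&\text{if $a\ge 0$},\\ e_a,&\text{if $a<0$}.\end{cases}
$$
The series $\lambda(p)$ is the Lax function of the dispersionless KP hierarchy, whose flows are generated by the polynomials $(\lambda^{a+1})_+$, $a\ge 0$. The derivatives of these polynomials are $(a+1)w_a$. For example, $w_0=1$, $w_1=p$, $w_2=p^2-t_2$ and $w_3=p^3-2t_2p-t_3$.

\medskip

We also need
$$
h:=\frac{\lambda}{\lambda'},\qquad v:=\frac{h'}{h},\qquad V:=v+\sum_{c\ge 2}s_c\lambda^{1-c},\qquad\delta:=\sum_{c\ge 2}s_c\frac{\d}{\d t_c}.
$$
Let $\widetilde\delta$ be defined like $\delta$, but with derivatives taken at fixed $\lambda$. Since $\lambda\d_\lambda=h\d_p$, changing variables gives
\begin{equation}\label{eq:change}
(\lambda\d_\lambda)^2=h^2(\d_p^2+v\d_p),\quad\widetilde\delta=\delta+(V-v)\d_p,\quad
\res\left(h^{1-2g}f\right)=\Coef_{\lambda^{2g-2}}\left((\lambda')^{2g-2}f\right).
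\end{equation}
Finally, for $\alpha,a\ge 0$ and $c\ge 1$, put
$$
Q_c^{\alpha,a}:=(a+1)\,\Coef_{\lambda^{a+c}}\,e_\alpha=(a+1)\sum_{n\ge 0}\sum_C|\cH_0(\alpha,-c,-a-2;-C)|\frac{t_C}{n!},
$$
where the second equality is~\eqref{eq:BR2}.

\begin{lemma}
For $\alpha\ge 0$ we have $w_\alpha=\Coef_{\mu^{-\alpha-1}}\frac{1}{p(\mu)-p}$, with the expansion taken at $\mu=\infty$, and
\begin{align}
&e_\alpha=w_\alpha+\sum_{b\ge 0}(b+1)P^{\alpha,b}w_{-b-2},\label{eq:P identity}\\
&\sum_{a\ge 0}Q_c^{\alpha,a}w_a=\begin{cases}w_\alpha',&\text{if $c=1$},\\ -\d w_\alpha/\d t_c,&\text{if $c\ge 2$}.\end{cases}\label{eq:Q identity}
\end{align}
\end{lemma}
\begin{proof}
By~\eqref{eq:BR1}, $\log\frac{p(\mu)-p(\lambda)}{\mu-\lambda}=-\sum P^{a,b}\mu^{-a-1}\lambda^{-b-1}$. Apply $\lambda'\d_\lambda$ and take the coefficient of $\mu^{-\alpha-1}$:
$$
e_\alpha-\Coef_{\mu^{-\alpha-1}}\frac{1}{p(\mu)-p}=\sum_{b\ge 0}(b+1)P^{\alpha,b}e_{-b-2}.
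$$
The second term on the left is a polynomial in $p$, and the right-hand side is $O(p^{-2})$. This proves the first two statements.

\medskip

Expanding $\lambda^{1-c}e_\alpha$ in powers of $\lambda$ and using $(\lambda^{a+1})'=(a+1)e_a$, we see that the left-hand side of~\eqref{eq:Q identity} is the polynomial part of $(\lambda^{1-c}e_\alpha)'$. For $c=1$ this is $w_\alpha'$. For $c\ge 2$ we have $\d\lambda/\d t_c=-\lambda^{1-c}\lambda'$, and hence $\d e_\alpha/\d t_c=-(\lambda^{1-c}e_\alpha)'$.
\end{proof}

\medskip

\subsection{The main result}

Let $\tau$ be another variable, and define
$$
\Phi_{A|B}(\tau):=\prod_{i=1}^kw_{a_i}\prod_{l=1}^m\left(w_{b_l}''+\tau w_{b_l}'+\delta w_{b_l}\right).
$$
We denote by $[f]_r$ the part of $f$ that is homogeneous of degree $r$ in the variables $s_*$.

\begin{theorem}\label{theorem:main}
Let $g,k,m\ge 0$, $A\in\mbZ^k$ and $B\in\mbZ^m$.
\begin{enumerate}
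\item If all entries of $A,B$ are nonnegative, then
$$
\cN(A|B)=g!\left[\res\int_0^V\Phi_{A|B}(\tau)\,d\tau\right]_{m+1-g}.
$$
\item If at least two entries of $A,B$ are negative, then
$$
\cN(A|B)=g!\Big[\res\big(h\,\Phi_{A|B}(V)\big)\Big]_{m-g}.
$$
\end{enumerate}
\end{theorem}
\begin{proof}
Since $w_0=1$, it is enough to consider tuples with $k\ge 3$. Denote the two right-hand sides by $F(A|B)$ and $M(A|B)$, respectively. We use the second notation also when only one entry is negative.

\medskip

Let $A_{i\to a}$ be the tuple $A$ with its $i$-th entry replaced by $a$, and let $B_{\hat l}$ be the tuple $B$ with its $l$-th entry removed. For a family of polynomials $G(A|B)$ indexed by tuples with nonnegative entries, and for $c\ge 1$, define
\begin{align*}
(\cT_cG)(A|B):={}&\sum_{i=1}^k\sum_{a\ge 0}Q_c^{a_i,a}\,G(A_{i\to a}|B)\\
&+\sum_{l=1}^m\sum_{a\ge 0}\Big(Q_c^{b_l,a}\,G(A|B_{l\to a})+\big(\delta Q_c^{b_l,a}\big)\,G(A,a|B_{\hat l})\Big),\\
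(\cS_cG)(A|B):={}&\sum_{l=1}^m\sum_{a\ge 0}Q_c^{b_l,a}\,G(A,a|B_{\hat l}).
\end{align*}

\begin{lemma}\label{lemma:relations}
Let $k\ge 3$. If at least two entries of $A,B$ are negative, then $M(A|B)=\cN(A|B)$. If no entry is negative, then for every $c\ge 1$
\begin{align}
M(A|B,-c)&=\cN(A|B,-c)+(\cT_c\cN)(A|B),\label{eq:free pole}\\
M(A,-c|B)&=\cN(A,-c|B)+(\cS_c\cN)(A|B).\label{eq:fixed pole}
\end{align}
\end{lemma}
\begin{proof}
The proof is given in Section~\ref{section:proof}.
\end{proof}

Part (2) is the first statement of the lemma. For part (1) we use~\eqref{eq:free pole} with $c=1$. A simple pole cannot be the only pole with nonzero residue, so $\cN(A|B,-1)=0$ and
\begin{equation}\label{eq:recursion}
(\cT_1\cN)(A|B)=M(A|B,-1).
\end{equation}
These equations determine the family $\cN$. Indeed, $Q_1^{\alpha,a}=0$ for $a\ge\alpha$, and $Q_1^{\alpha,\alpha-1}=\alpha$. Hence the left-hand side of~\eqref{eq:recursion} for $(A_{1\to a_1+1}|B)$ is $(a_1+1)\cN(A|B)$ plus terms in which either the sum of all entries other than the first is smaller, or this sum is the same and the first entry is smaller than $a_1$.

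\medskip

It remains to show that $F$ satisfies the same equations. The operator $\d_p^2+\tau\d_p+\delta$ commutes with $\d_p$ and $\d/\d t_c$, and its commutator with multiplication by a polynomial $Q(t_*)$ is $\delta Q$. So~\eqref{eq:Q identity} and the Leibniz rule give, at fixed $\tau$,
\begin{equation}\label{eq:Phi}
\cT_1\Phi=\d_p\Phi,\qquad\cT_c\Phi=-\frac{\d\Phi}{\d t_c},\qquad\cS_c\Phi=-\frac{\d\Phi}{\d s_c},\qquad c\ge 2.
\end{equation}
The derivative in $p$ of $\int_0^V\Phi\,d\tau$ has zero residue. Therefore
$$
(\cT_1F)(A|B)=g!\left[\res\int_0^V\d_p\Phi_{A|B}(\tau)\,d\tau\right]_{m+1-g}=-g!\Big[\res\big(V'\,\Phi_{A|B}(V)\big)\Big]_{m+1-g}.
$$
On the other hand, $w_{-1}=1/h$. We have $h(w_{-1}''+vw_{-1}')=(hw_{-1}')'=-v'$. From $h=\lambda\d_\lambda p$ we get $\widetilde\delta h=h(V-v)'$, and so $h\,\widetilde\delta w_{-1}=-(V-v)'$. By~\eqref{eq:change}, the sum of these two identities is
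$$
h\left(w_{-1}''+Vw_{-1}'+\delta w_{-1}\right)=-V'.
$$
Thus $(\cT_1F)(A|B)=M(A|B,-1)$, and $\cN=F$.
\end{proof}

\begin{example}
For $g=0$, $A=(a,b)$ and $B=\emptyset$, part (1) reads $\d P^{a,b}/\d t_d=\res(\lambda^{1-d}w_aw_b)$. This is the case treated in~\cite[Theorem~3.2]{BR23}.
\end{example}

\begin{example}
At $t_*=s_*=0$ we have $w_a=p^a$ and $V=1/p$. The number of holomorphic differentials with fixed zeros $A$ and $g-1$ labeled free zeros $B$ is therefore
$$
g!\int_0^1\prod_{l=1}^{g-1}b_l(b_l-1+\tau)\,d\tau,
$$
a form of de Jonqui\`eres' formula. For $B=(2,\ldots,2)$ this is $(g-1)!$ times the number $2^{g-1}(2^g-1)$ of odd theta characteristics.
\end{example}

\begin{example}\label{example:LT}
For $g=1$, $A=(a)$ and $B=\emptyset$, we get $\res(w_av)=\res(e_av)=(a+1)\Coef_{\lambda^0}e_a$. The count is thus $(a+1)\,n!\prod(c_j-1)$, as found in~\cite[Theorem~1.4]{LT23}.
\end{example}

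\begin{example}
Let $g\ge 1$ and $m=g-1$, and let all entries of $A,B$ be $1$. Then $\cN(A|B)=(g-1)!\res(p^kv^g)$. If $t_c=0$ for $c\ge 3$, then $v=p/(p^2-4t_2)$. Hence, up to scale, a general curve of genus $g$ carries exactly
$$
4^n\binom{n+g-1}{n}
$$
residueless differentials with $n$ double poles and only simple zeros that vanish at $2n+g-1$ given general points. For $g=1$ and $n=2$ this is Example~\ref{example:genus1}.
\end{example}

\medskip

\subsection{The representation theory of $\SL_2(\mbC)$}

Let $\rho_j$ be the irreducible representation of $\SL_2(\mbC)$ with weights $-j,-j+2,\ldots,j$. For $I\subset\{1,\ldots,n\}$, put $c(I):=\sum_{j\in I}c_j$ and $\rho_I:=\bigotimes_{j\in I}\rho_{c_j-2}$. For $a\ge 0$, let $\nu(a,I)$ be $|I|!$ times the number of weights of $\rho_I$, counted with multiplicity, that do not exceed $2a-c(I)$. For $a<0$, let $\nu(a,I):=|I|!\dim\rho_I$.

\begin{corollary}
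For a profile of the second type with $D=\emptyset$, we have
$$
N_g(A,B,C,\emptyset)=g!\sum(2g-2)_{|I_0|}\dim\rho_{I_0}\prod_{i=1}^k\nu(a_i,I_i)\prod_{l=1}^g\big(b_l-c(I_{k+l})\big)^2\nu(b_l,I_{k+l}).
$$
The sum is over all decompositions $\{1,\ldots,n\}=I_0\sqcup\ldots\sqcup I_{k+g}$ into possibly empty subsets, and $(x)_j:=x(x+1)\cdots(x+j-1)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{theorem:main} and~\eqref{eq:change},
$$
\cN(A|B)=g!\,\Coef_{\lambda^{2g-2}}\Big((\lambda')^{2g-2}\prod_iw_{a_i}\prod_l(\lambda\d_\lambda)^2w_{b_l}\Big).
$$
Substituting $\mu=\lambda/x$ in $1/(p(\mu)-p(\lambda))$ gives, for $a\ge 0$,
$$
w_a=\lambda^a\,\Coef_{x^a}\,\frac{1}{1-x}\Big(1-\sum_{c\ge 2}t_c\lambda^{-c}(x+\ldots+x^{c-1})\Big)^{-1}.
$$
The monomial $x^i$ in the inner sum corresponds to the weight $2i-c$ of $\rho_{c-2}$. So the derivative of $w_a$ in the variables $t_{c_j}$, $j\in I$, at fixed $\lambda$ and at $t_*=0$, is $\nu(a,I)\lambda^{a-c(I)}$. The same is clear for $a<0$. Now apply the Leibniz rule.
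\end{proof}

In Example~\ref{example:genus0}, the corollary gives $-4+1+2+2+2=3$.

\begin{remark}
Representations can also be attached to the zeros. If $t_2=1$ and all other $t_c$ vanish, then $w_a=(\lambda^{a+1}-\lambda^{-a-1})/(\lambda-\lambda^{-1})$ is the character of $\rho_a$, $a\ge 0$. For $g=0$ and $B=\emptyset$, the coefficient of $s_d$ in Theorem~\ref{theorem:main}(1) then becomes the multiplicity of $\rho_{d-2}$ in $\bigotimes\rho_{a_i}$. This is the count of~\cite{Sche02,SV03}.
\end{remark}

\medskip

\section{Roots of the canonical bundle}

Let $g\ge 1$, and let $q\ge 2$ divide $2g-2$. In this section all entries of all tuples are divisible by $q$, and we set $t_c=s_c=0$ when $q\nmid c$. A configuration of points $x_i$ of orders $\alpha_i$ determines the $q$-th root $\cO_X(\sum\frac{\alpha_i}{q}x_i)$ of $K_X$. Choose $X$ general for all profiles at once, and choose a $q$-th root $\cL$ of $K_X$. Define $\cN^\cL(A|B)$ in the same way as $\cN(A|B)$, counting only the configurations with root $\cL$.

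\begin{theorem}\label{theorem:roots}
If at least two entries of $A,B$ are negative, then $\cN^\cL(A|B)=q^{-2g}\cN(A|B)$. If no entry is negative, then
$$
\cN^\cL(A|B)=\left[\frac{g!}{q^{2g}}\res\int_{1/p}^V\Phi_{A|B}(\tau)\,d\tau+h^0(X,\cL)\frac{(g-1)!}{2^{g-1}}\,\Phi_{A|B}(0)\Big|_{p=0}\right]_{m+1-g}.
$$
\end{theorem}
\begin{proof}
Again we take $k\ge 3$.

\begin{lemma}\label{lemma:roots}
Lemma~\ref{lemma:relations} holds, for $c$ divisible by $q$, with $\cN$ replaced by $\cN^\cL$ and $M$ by $q^{-2g}M$.
\end{lemma}
\begin{proof}
This is shown at the end of Section~\ref{section:proof}.
\end{proof}

The first statement of the theorem follows. For the second, let $G(A|B)$ be the difference of the two sides. By Theorem~\ref{theorem:main},
$$
G(A|B)=\cN^\cL(A|B)-q^{-2g}\cN(A|B)-[\ell(\Phi_{A|B})]_{m+1-g},
$$
where $\ell$ is a linear functional on polynomials in $p,\tau$ that does not depend on $t_*,s_*,A,B$. The residue theorem gives $\cN(A|B,-c)=\d\cN(A|B)/\d t_c$ and $\cN(A,-c|B)=\d\cN(A|B)/\d s_c$ for $c\ge 2$, and likewise for $\cN^\cL$. So the two lemmas and~\eqref{eq:Phi} imply
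$$
\frac{\d G}{\d t_c}=-\cT_cG,\qquad\frac{\d G}{\d s_c}=-\cS_cG,\qquad q\mid c.
$$
By induction on the degree in $t_*,s_*$, it suffices to show that all constant terms of $G$ vanish.

\medskip

Thus let $m=g-1$ and $t_*=s_*=0$. The integral vanishes, because $V=1/p$. The value $\Phi_{A|B}(0)|_{p=0}$ is $2^{g-1}$ if $A=(0,\ldots,0)$ and $B=(2,\ldots,2)$, and is zero otherwise. The left-hand side counts holomorphic differentials. This count is finite, so it is zero if a free point has order $0$. Otherwise all $b_l\ge 2$, and $\sum a_i+\sum b_l=2g-2$ forces the same $A$ and $B$. If $g=1$, the count is then $h^0(X,\cL)$. If $g\ge 2$, then $q=2$, and we are counting ordered tuples of distinct points whose sum lies in $|\cL|$. By~\eqref{eq:dimension}, on a general curve $|\cL|$ is finite and consists of reduced divisors. Hence $h^0(X,\cL)\le 1$, and the count is $(g-1)!\,h^0(X,\cL)$.
\end{proof}

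\begin{example}
In Example~\ref{example:LT} we have $w_a|_{p=0}=\Coef_{\mu^{-a}}(1+\sum t_c\mu^{-c})^{-1}$. So each nontrivial $\cL$ occurs $q^{-2}n!\big((a+1)\prod(c_j-1)-(-1)^n\big)$ times, in agreement with the count by rotation number in~\cite[Theorem~1.4]{LT23}.
\end{example}

\begin{example}
Take $g=2$, $B=(4)$, $C=(2)$ and $A=D=\emptyset$. Theorem~\ref{theorem:main} gives $110$ configurations. By Theorem~\ref{theorem:roots}, each of the ten even theta characteristics occurs $8$ times, and each of the six odd ones occurs $5$ times. The latter $30$ configurations are the ordered pairs of distinct Weierstrass points.
\end{example}

\medskip

\section{Proof of Lemmas \ref{lemma:relations} and \ref{lemma:roots}}\label{section:proof}

\subsection{Residues as sections}\label{section:sections}

Fix a profile with $k\ge 3$ and $m=g+r$ in which at least one entry of $A,B$ is negative. Let $U$ and $R$ be the sets of labels of the unconstrained and residueless points. Denote by $\alpha_i$ the order at the point $i\in U\sqcup R$, and put $\alpha(T):=\sum_{i\in T}\alpha_i$.

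\medskip

Let $W$ be the fiber of $\oM_{g,k+m+n+r}\to\oM_{g,k+r}$ over a general curve $X$ with its fixed points. It is a smooth projective variety of dimension $m+n=g+|R|$. Its points are stable curves made of $X$ and trees of rational curves. Contracting the trees gives maps $x_i\colon W\to X$. A \emph{cluster} of a point $\xi\in W$ is a maximal set $T$ of labels with the same $x_i(\xi)$, and its \emph{order} is $\alpha(T)$. A cluster contains at most one fixed point, and the clusters with $|T|\ge 2$ correspond to the trees.

\medskip

Let $Z\subset W$ be the scheme-theoretic preimage of $K_X$ under the map
$$
\aj\colon W\to\Pic^{2g-2}(X),\qquad\xi\mapsto\cO_X\Big(\sum\alpha_ix_i(\xi)\Big).
$$
Near $\xi\in Z$ there is a family $\omega$ of differentials on $X$, parametrized by $Z$, with divisor $\sum\alpha_ix_i$. It is unique up to a unit on $Z$. In a coordinate $z$ on $X$ near a cluster $T$,
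$$
\omega=u(z)\prod_{i\in T}(z-x_i)^{\alpha_i}dz,
$$
where $u$ is an invertible holomorphic function of $z$ and of the point of $Z$. We extend $u$ arbitrarily to a neighborhood of $\xi$ in $W$.

\medskip

Let $j\in T\cap R$. If $T=\{j\}$, put $\epsilon:=1$. Otherwise put $\epsilon:=x_{j'}-x_j$, where $j'\ne j$ is a label on the component containing $j$ or beyond it, as seen from $X$. Then $\zeta:=(z-x_j)/\epsilon$ is a fiber coordinate on the universal curve along the $j$-th section, and the functions $\epsilon/(x_i-x_j)$, $i\in T\setminus\{j\}$, are holomorphic near $\xi$. Therefore
$$
\sigma_j:=\res_{\zeta=0}\left(\frac{u(x_j+\epsilon\zeta)}{u(x_j)}\,\zeta^{\alpha_j}\prod_{i\in T\setminus\{j\}}\Big(1-\frac{\epsilon\zeta}{x_i-x_j}\Big)^{\alpha_i}d\zeta\right)(d\zeta)^{-\alpha_j-1}
$$
is a local holomorphic section of $L_j^{-\alpha_j-1}$, where $L_j$ is the $j$-th cotangent line bundle. Away from the boundary of $W$, it is the residue of $\omega$ at $x_j$ divided by the leading coefficient. So, by continuity, it depends neither on $z$ and $j'$ nor on the scale of $\omega$. By the formula, its restriction to $Z$ does not depend on the extension of $u$. We obtain global sections $\sigma_j\in H^0(Z,L_j^{-\alpha_j-1})$. Let $Y\subset Z$ be the scheme of their common zeros.

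\medskip

\subsection{The points of $Y$}\label{section:points}

For $\xi\in Z$, each component of the stable curve carries a differential, unique up to scale, with the following divisor. The order at a marked point $i$ is $\alpha_i$. The order at a node leading away from $X$ is the sum of the $\alpha_i$ beyond that node. On a component of a tree, the order at the node leading to $X$ makes the total degree $-2$. The formula for $\sigma_j$ shows that $\xi\in Y$ if and only if these differentials have zero residue at all $j\in R$.

\begin{lemma}\label{lemma:rational}
If $C$ is nonempty and $\cH_0(a,b;-C)\ne\emptyset$, then $a,b\ge 0$.
\end{lemma}
\begin{proof}
Suppose that $b<0$. Then $a=\sum c_j-b-2>0$, and all residues vanish by the residue theorem. A primitive of the differential is a rational function of degree $\sum(c_j-1)-b-1$. This is smaller than its multiplicity $a+1$ at the zero, a contradiction.
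\end{proof}

Let $\xi\in Y$. By Lemma~\ref{lemma:rational}, an end component of a tree cannot carry only points of $R$. So each cluster either is a single point of $R$ or meets $U$.

\medskip

Suppose that $|T|\ge 2$ and $T\cap U=\{i\}$. The tree then has one end, so it is a chain. By Lemma~\ref{lemma:rational}, the end component has $\alpha_i\ge 0$ and has order $b\ge 0$ at its node. A further component of the chain would carry points of $R$ and two nodes, one of them of order $-b-2$, which the lemma forbids. So the tree is a single component, which defines a point of $\cH_0(\alpha_i,b;(\alpha_j)_{j\in T\cap R})$, and $\alpha(T)=-b-2$. We call it a \emph{bubble of the first type}.

\medskip

The differential on $X$ defines a point of a space $\cH_g$ whose unconstrained points are the clusters meeting $U$. This point lies over a general point of $\cM_{g,k+r}$, and $\dim\cM_{g,k+r}=2g-3+|U|$. Only finitely many such spaces occur, so~\eqref{eq:dimension} leaves two possibilities:
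\begin{enumerate}
\item[(a)] exactly $|U|$ clusters meet $U$;

\smallskip

\item[(b)] exactly $|U|-1$ clusters meet $U$, and all of them have nonnegative order.
\end{enumerate}
In case (a), all trees are bubbles of the first type, and each unconstrained pole is a cluster by itself.

\medskip

In case (b), one cluster $T$ contains two points of $U$, and every unconstrained pole lies in $T$. So there is exactly one such pole, say of order $-c$, and the other point $i$ of $T\cap U$ is a zero. All other clusters are single points, since bubbles of the first type have negative order. Put $a:=\alpha(T)\ge 0$, and note that every subset of $T$ containing $i$ has nonnegative order. An end component with just one point of $U$ would, by Lemma~\ref{lemma:rational}, contain $i$ and carry labels of negative total order. Hence the tree is a chain whose end carries both points of $U$. A further component of the chain would have negative order at the node leading to $X$, again contradicting the lemma. So the tree is a single component, which defines a point of $\cH_0(\alpha_i,-c,-a-2;(\alpha_j)_{j\in T\cap R})$. We call it a \emph{bubble of the second type}.

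\medskip

Conversely, a differential on $X$ together with bubbles as in (a) or (b) always gives a point of $Y$. In both cases the dimension~\eqref{eq:dimension} of the space $\cH_g$ equals that of $\cM_{g,k+r}$, so its general fiber is finite and reduced. In particular, $Y$ is finite.

\medskip

\subsection{Multiplicities}

\begin{lemma}\label{lemma:multiplicity}
The length of $Y$ at $\xi$ is $\prod_T|\alpha(T)+1|$, where $T$ runs over the bubbles of $\xi$.
\end{lemma}

Factors of this kind also appear in~\cite[Section~5]{BR23}. When the differential on $X$ is holomorphic, the factor is the weight of a star graph in~\cite{FP18}, interpreted as a multiplicity in~\cite{HS21}. We give a direct proof.

\begin{proof}
Let $y_T$ denote the position of a cluster $T$. For a bubble, write $x_i=y_T+\epsilon_T\zeta_i$, $i\in T$, where one $\zeta_i$ is normalized to $0$ and another to $1$. If $T$ contains a fixed point, we normalize that point to $0$. The non-fixed $y_T$, the remaining $\zeta_i$, and the $\epsilon_T$ are coordinates on $W$ near $\xi$. Put
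$$
\omega_T:=u(y_T+\epsilon_T\zeta)\prod_{i\in T}(\zeta-\zeta_i)^{\alpha_i}d\zeta.
$$
For $j\in T\cap R$, the section $\sigma_j$ is a unit times $\res_{\zeta_j}\omega_T$. For any cluster $T$, let $\Pi_T$ be the integral of $\omega/(2\pi\sqrt{-1})$ over a small fixed circle around it. For a bubble, changing variables gives
\begin{equation}\label{eq:period}
\Pi_T=\epsilon_T^{\alpha(T)+1}\sum_{i\in T}\res_{\zeta_i}\omega_T
\end{equation}
near $\xi$ in $W$. On the scheme $Z$, the residue theorem gives $\sum_T\Pi_T=0$, with the sum over all clusters.

\medskip

Let $I$ be the ideal of $Y$ in the local ring of $W$ at $\xi$. It is generated by the $g$ equations of $Z$ and the $\sigma_j$, that is, by $\dim W$ functions. When all $\epsilon_T$ are set to zero, these equations split. Some involve only the $y_T$ and define the fiber of the space $\cH_g$, and the others involve only the $\zeta_i$ and define the spaces $\cH_0$ of the bubbles. All these schemes are finite and reduced, so $I$ and the $\epsilon_T$ generate the maximal ideal.

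\medskip

It is therefore enough to find $\dim W$ generators of $I$ that include $\epsilon_T^{|\alpha(T)+1|}$ for each bubble $T$. The other generators and the $\epsilon_T$ then form a coordinate system, and the length is as claimed.

\medskip

In case (a), let $T$ be a bubble of order $-b-2$. Replace one of the generators $\res_{\zeta_j}\omega_T$, $j\in T\cap R$, by their sum, which is $\epsilon_T^{b+1}\Pi_T$ by~\eqref{eq:period}. The function $\Pi_T$ is a unit. Otherwise the differential on $X$ would have zero residue at $T$. It would then lie in a space with $|U|-1$ unconstrained points, at least one of which is a pole, and by~\eqref{eq:dimension} such a space does not dominate $\cM_{g,k+r}$.

\medskip

In case (b), let $T$ be the bubble, $a:=\alpha(T)$ and $\epsilon:=\epsilon_T$. The residue of $\omega_T$ at the unconstrained pole is a unit: this is clear for $c=1$, and follows from Lemma~\ref{lemma:rational} for $c\ge 2$. So, modulo the $\sigma_j$ with $j\in T\cap R$, the function $\Pi_T$ is a unit times $\epsilon^{a+1}$. For $j\in R\setminus T$, the section $\sigma_j$ is a unit times $\Pi_{\{j\}}$. If such a $j$ exists, the residue theorem allows us to replace the generator $\sigma_j$ by $\epsilon^{a+1}$, and we are done.

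\medskip

Suppose finally that $R\subset T$. Then the differential on $X$ is holomorphic, so $g\ge 1$, and the residue theorem gives $\epsilon^{a+1}\in I$. It suffices to show that, modulo $\epsilon^{a+1}$, the ideal of $Z$ is generated by $g-1$ functions. On the circle around $T$, expand
$$
\prod_{i\in T}(z-x_i)^{\alpha_i}=(z-y_T)^a\prod_{i\in T}\Big(1-\frac{\epsilon\zeta_i}{z-y_T}\Big)^{\alpha_i}
$$
in powers of $\epsilon$, and drop the terms divisible by $\epsilon^{a+1}$. What remains is a monic polynomial in $z$ of degree $a$. In the divisor $\sum\alpha_ix_i$, replace the part indexed by $T$ by the zero divisor of this polynomial. We get a holomorphic map from a neighborhood of $\xi$ to $\Sym^{2g-2}X$. Its composition with the Abel map agrees with $\aj$ modulo $\epsilon^{a+1}$. Indeed, if $\varphi$ is a local primitive of a holomorphic differential, the sum of $\varphi$ over the divisor of a function $f$ inside the circle is $\frac{1}{2\pi\sqrt{-1}}\oint\varphi\,df/f$. The scheme-theoretic fiber of the Abel map over $K_X$ is $|K_X|\cong\CP^{g-1}$, which is smooth of codimension $g-1$ in $\Sym^{2g-2}X$. Its local equations pull back to the required $g-1$ functions.
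\end{proof}

\medskip

\subsection{The total length}

Put $E(A|B):=\sum_{n,C,D}\length(Y)\frac{t_C}{n!}\frac{s_D}{r!}$ and $\cD:=\d_p^2+V\d_p+\delta$.

\begin{lemma}\label{lemma:length}
We have $\displaystyle E(A|B)=g!\Big[\res\Big(h\prod_{i=1}^ke_{a_i}\prod_{l=1}^m\cD e_{b_l}\Big)\Big]_{m-g}$.
\end{lemma}
\begin{proof}
The finite scheme $Y$ is locally cut out in the smooth variety $W$ by $\dim W$ equations, which therefore form a regular sequence. Its local lengths are thus intersection multiplicities (see~\cite[Propositions~7.1 and~14.1]{Ful98}), and
\begin{equation}\label{eq:integral}
\length(Y)=\int_W\aj^*[\mathrm{pt}]\prod_{j\in R}(-\alpha_j-1)\psi_j,\qquad\psi_j:=c_1(L_j).
\end{equation}

\medskip

Order the labels so that those of $A$ come first, then those of $B$, then those in $R$. For $j\ge k$, let $W_j$ be the fiber of $\oM_{g,j}\to\oM_{g,k}$ over $X$ with the points of $A$. The class of $W$ in the last of these spaces is the product of the classes $x_j^*[\mathrm{pt}]$ over the $r$ fixed residueless poles. For $\pi\colon W_j\to W_{j-1}$ and $i<j$, we have $\psi_j\psi_i=\psi_j\pi^*\psi_i$. Moreover, $\psi_j$ is the relative log canonical class of $\pi$, and the contraction $W_j\to W_{j-1}\times X$ is an isomorphism outside codimension $2$ in the target. So $\psi_j$ pushes forward to $K_j+\sum_{i<j}\Delta_{ij}$, where $K_j$ is the canonical class of the last factor and $\Delta_{ij}$ is the divisor $x_i=x_j$. Applying the projection formula repeatedly, we can compute~\eqref{eq:integral} on $X^{m+n+r}$, with the $r$ point classes inserted and with $\prod\psi_j$ replaced by
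$$
\prod_{j\in R}\Big(K_j+\sum_{i<j}\Delta_{ij}\Big).
$$

\medskip

In a term of this product, each $j\in R$ either carries $K_j$ or is attached to an earlier label. This divides the labels into blocks, each containing at most one point of $U$, and restricts the integral to the corresponding diagonal. A block made of a point of $U$ and a subset $S\subset R$ arises in $|S|!$ ways. A block $S\subset R$ arises in $(|S|-1)!$ ways and carries one canonical class. A term vanishes unless the $r$ fixed residueless poles lie in the blocks of $r$ different points of $B$. In that case each block contained in $R$ contributes $2g-2$. The blocks $T_1,\ldots,T_g$ of the other points of $B$ contribute the degree of the map $X^g\to\Pic(X)$, $(y_l)\mapsto\sum\alpha(T_l)y_l$, which is $g!\prod\alpha(T_l)^2$ (see~\cite[Chapter~VIII, \S5]{ACGH85}).

\medskip

Now sum over $C$ and $D$, including the factors $-\alpha_j-1$ and recording the order of each block as a power of $\lambda$. The blocks contained in $R$ give $\exp((2g-2)\log\lambda')$. The block of $a_i$ gives $e_{a_i}$. The block of $b_l$ gives $\widetilde\delta e_{b_l}$ if it contains a fixed pole, and $(\lambda\d_\lambda)^2e_{b_l}$ if it does not. The total order is $2g-2$, so
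$$
E(A|B)=g!\,\Coef_{\lambda^{2g-2}}\Big[(\lambda')^{2g-2}\prod_{i=1}^ke_{a_i}\prod_{l=1}^m\big((\lambda\d_\lambda)^2+\widetilde\delta\,\big)e_{b_l}\Big]_{m-g}.
$$
Each term contains the operator $(\lambda\d_\lambda)^2$ exactly $g$ times, and~\eqref{eq:change} gives the result.
\end{proof}

\medskip

\subsection{End of the proof}

Let $G(A|B)$ be a family of polynomials indexed by tuples with at least one negative entry. Define $(\cB G)(A|B)$ by making, for each nonnegative entry $\alpha$ of $A,B$ independently, one of the following choices, and summing the resulting values of $G$ with the indicated factors:
\begin{itemize}
\item keep the entry;
\item replace it by $-b-2$, $b\ge 0$, with the factor $(b+1)P^{\alpha,b}$;
\item if it belongs to $B$, remove it and add $-b-2$, $b\ge 0$, to $A$, with the factor $(b+1)\delta P^{\alpha,b}$.
\end{itemize}
The last two choices describe a bubble of the first type without or with a fixed residueless pole. By Section~\ref{section:points} and Lemma~\ref{lemma:multiplicity}, the points of $Y$ in case (a) contribute $\cB\cN$ to $E$.

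\medskip

Denote by $\Xi$ the contribution of case (b). It vanishes if at least two entries are negative. A bubble of the second type of order $a$, containing a zero of order $\alpha$ and the unconstrained pole of order $-c$, has weight $\delta Q_c^{\alpha,a}$ if it contains a fixed residueless pole, and $Q_c^{\alpha,a}$ otherwise. It contains at most one fixed point, and it becomes a fixed point on $X$ exactly when it contains one. Listing the possibilities, we find for $A,B$ with nonnegative entries that
$$
\Xi(A|B,-c)=(\cT_c\cN)(A|B),\qquad\Xi(A,-c|B)=(\cS_c\cN)(A|B).
$$

\medskip

On the other hand, \eqref{eq:P identity} implies that
$$
\cD e_\alpha=\cD w_\alpha+\sum_{b\ge 0}(b+1)\left(P^{\alpha,b}\,\cD w_{-b-2}+\big(\delta P^{\alpha,b}\big)w_{-b-2}\right),\qquad\alpha\ge 0.
$$
Substituting this and~\eqref{eq:P identity} in Lemma~\ref{lemma:length}, we obtain $E=\cB M$. Therefore
$$
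\cB(M-\cN)=\Xi.
$$
Every term of $(\cB G)(A|B)$ other than $G(A|B)$ has fewer nonnegative entries and at least two negative ones. By induction on the number of nonnegative entries, $M=\cN$ whenever at least two entries are negative. When exactly one entry is negative, the equation then reduces to $M-\cN=\Xi$. This proves Lemma~\ref{lemma:relations}.

\medskip

For Lemma~\ref{lemma:roots}, replace $Z$ by the preimage of $\cL$ under $\xi\mapsto\cO_X(\sum\frac{\alpha_i}{q}x_i(\xi))$. This is an open and closed subscheme of $Z$, since multiplication by $q$ on $\Pic(X)$ is \'etale. The root depends only on the differential on $X$, and all clusters have order divisible by $q$. So the description of the points of $Y$ and of their multiplicities is unchanged, with $\cN^\cL$ in place of $\cN$. In the proof of Lemma~\ref{lemma:length}, the degree $g!\prod\alpha(T_l)^2$ becomes $g!\prod(\alpha(T_l)/q)^2$, so $E$ is multiplied by $q^{-2g}$. The same induction completes the proof.\qed

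\medskip

\begin{thebibliography}{BCGGM19}

\bibitem[ACGH85]{ACGH85} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[BCGGM19]{BCGGM19} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky, M. M\"oller, \emph{Strata of $k$-differentials}, Algebr. Geom. 6 (2019), arXiv:1610.09238.

\bibitem[BR23]{BR23} A. Buryak, P. Rossi, \emph{Counting meromorphic differentials on $\CP^1$}, arXiv:2304.09557.

\bibitem[BT26]{BT26} A. Buryak, G. Tahar, \emph{Counting real meromorphic differentials on $\CP^1$}, arXiv:2611.19450.

\bibitem[CG20]{CG20} A. Castorena, Q. Gendron, \emph{On the locus of genus $3$ curves that admit meromorphic differentials with a zero of order $6$ and a pole of order $2$}, arXiv:2003.12001.

\bibitem[CC19]{CC19} D. Chen, Q. Chen, \emph{Principal boundary of moduli spaces of abelian and quadratic differentials}, Ann. Inst. Fourier 69 (2019).

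\bibitem[CGPT24]{CGPT24} D. Chen, Q. Gendron, M. Prado, G. Tahar, \emph{Isoresidual curves}, arXiv:2412.16810.

\bibitem[CMSZ20]{CMSZ20} D. Chen, M. M\"oller, A. Sauvaget, D. Zagier, \emph{Masur--Veech volumes and intersection theory on moduli spaces of Abelian differentials}, Invent. Math. 222 (2020).

\bibitem[CP23]{CP23} D. Chen, M. Prado, \emph{Counting differentials with fixed residues}, arXiv:2307.04221.

\bibitem[FP18]{FP18} G. Farkas, R. Pandharipande, \emph{The moduli space of twisted canonical divisors}, J. Inst. Math. Jussieu 17 (2018), arXiv:1508.07940.

\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GT22]{GT22} Q. Gendron, G. Tahar, \emph{Isoresidual fibration and resonance arrangements}, Lett. Math. Phys. 112 (2022).

\bibitem[Gol91]{Gol91} L. Goldberg, \emph{Catalan numbers and branched coverings by the Riemann sphere}, Adv. Math. 85 (1991).

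\bibitem[HS21]{HS21} D. Holmes, J. Schmitt, \emph{Infinitesimal structure of the pluricanonical double ramification locus}, Compos. Math. 157 (2021), arXiv:1909.11981.

\bibitem[LT23]{LT23} M. Lee, G. Tahar, \emph{One-dimensional strata of residueless meromorphic differentials}, arXiv:2310.13128.

\bibitem[Mul19]{Mul19} S. Mullane, \emph{Strata of differentials of the second kind, positivity and irreducibility of certain Hurwitz spaces}, arXiv:1910.07504.

\bibitem[Sau19]{Sau19} A. Sauvaget, \emph{Cohomology classes of strata of differentials}, Geom. Topol. 23 (2019), arXiv:1701.07867.

\bibitem[Sche02]{Sche02} I. Scherbak, \emph{Rational functions with prescribed critical points}, Geom. Funct. Anal. 12 (2002), arXiv:math/0205168.

\bibitem[SV03]{SV03} I. Scherbak, A. Varchenko, \emph{Critical points of functions, $\mathfrak{sl}_2$ representations, and Fuchsian differential equations with only univalued solutions}, Mosc. Math. J. 3 (2003).

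\bibitem[Schm18]{Schm18} J. Schmitt, \emph{Dimension theory of the moduli space of twisted $k$-differentials}, Doc. Math. 23 (2018), arXiv:1607.08429.

\end{thebibliography}

\end{document}
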